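\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\hC}{\hat{\mathbb{C}}}
\newcommand{\uD}{\mathbb{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ev}{\mathcal{E}}
\newcommand{\Pren}{P^{\mathrm{ren}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\bf Conformal loop ensembles and the Schwarzian anomaly:\\[1mm]
a short derivation}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{3mm}

\noindent
Doyon constructed the stress-energy tensor of a dilute conformal loop ensemble (CLE) from a small rotating ellipse. Under hypotheses on CLE in annuli and on the sphere, and on differentiability, he obtained its Ward identities, its one-point function and its Schwarzian transformation law. We give a short proof of all of these results in the same setting. The Ward identities and the one-point function come from one application of the mean value theorem. The transformation law then follows with no further small-ellipse analysis: a change of coordinate in Schiffer's variation shows that the anomaly is a cocycle on germs of conformal maps, and a doubling equation shows that every such cocycle, continuous or not, is a multiple of the Schwarzian derivative.

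\tableofcontents

\section{Introduction}

In two-dimensional conformal field theory, the stress-energy tensor is recognised by two properties \cite{BPZ}. Inserting it in a correlation function has the effect of an infinitesimal deformation with a simple pole (the Ward identities). Under a conformal map, it behaves as a quadratic differential up to a multiple of the Schwarzian derivative, and this multiple defines the central charge. Conformal loop ensembles \cite{Sh,SW} describe the same critical systems by random loops, so one wants an observable of the loops with both properties.

At central charge zero, such observables were found for SLE$_{8/3}$ by Friedrich and Werner on the boundary \cite{FW}, and by Doyon, Riva and Cardy in the bulk \cite{DRC}. Doyon \cite{I,II} extended the bulk construction to CLE$_\kappa$ with $8/3<\kappa\le4$. A shortened account appeared in \cite{D13}, and an axiomatic extension based on vertex operator algebras in \cite{hypo}. The main results of \cite{II} are its Theorems 5.1--5.3 (Ward identities and one-point function) and its Theorem 6.1 (transformation law). They are conditional on properties of CLE developed in \cite{I} and on a differentiability assumption.

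Most of the work in \cite{II} goes into the transformation law. Cut-offs are chosen for all domains compatibly with M\"obius maps. The exterior Riemann map of a conformally distorted ellipse is expanded perturbatively, and each of the three Ward identity proofs is repeated for that shape. Two separately computed anomalies are then added together.

The present paper proves the four theorems without any of these steps. We take the small-ellipse limit once, for all three Ward identities together (theorem \ref{ward}). Two lemmas of function theory then give the transformation law (lemmas \ref{cov} and \ref{rigid}). Our results are conditional just as those of \cite{II} are, and the hypotheses are listed in full in section \ref{prel}. Beyond them we use only textbook analysis, chiefly the solution of the Beltrami equation with a small coefficient.

Several ideas are borrowed. The use of the Joukowsky map comes from \cite{DRC}, and the relative partition function from \cite{II}. Writing Schiffer's variation as a quasiconformal deformation is due to Gardiner \cite{Gar}, and Kontsevich and Suhov \cite{KS} related this variation to the Schwarzian in the context of loop measures. A covariance statement like lemma \ref{cov} is proved in \cite{diff}; it is not used in section 6 of \cite{II}, because it needs a stronger differentiability assumption and does not by itself give the central charge. A cocycle equation for the anomaly is written down in subsection 6.2 of \cite{II}, and set aside for want of a uniqueness proof. Uniqueness of the Schwarzian among regular cocycles is classical (see \cite{BO}, and \cite{MP} for a recent classification of smooth conformal anomalies). Lemma \ref{rigid} proves it with no regularity at all, which is what makes this route available. Its fixed-point equation resembles Feigenbaum's \cite{Fei}.

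Section \ref{prel} sets out the hypotheses and section \ref{over} the results. Section \ref{ren} treats renormalised probabilities, section \ref{sward} the Ward identities, and section \ref{strans} the transformation law. Section \ref{disc} contains closing remarks.

\section{Preliminaries}\label{prel}

\subsection{Conformal loop ensembles}

The letters $K,D,C'$ denote Jordan domains of the Riemann sphere $\hC$, and $C$ denotes a Jordan domain or $\hC$ itself.\footnote{The definitions in \cite{II} require Jordan domains with analytic boundary. No boundary regularity is used below. If the hypotheses are granted only for smooth or for analytic boundaries, our proofs apply unchanged within that class.} We put $K^*=\hC\setminus\cl K$, and write $K\Subset C$ for $\cl K\subset C$. Conformal maps are injective.

Let $P(\X)_V$ be the probability of an event $\X$ for CLE in a region $V$ of the form $C$ or $C\setminus\cl K$, as defined in \cite{I}. Each event has a closed support. A map $g$ conformal near the support transports $\X$ to an event $g\X$, compatibly with composition.

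A \emph{cut-off} for $K$ is a family of curves $(\id+\delta u)(\p K)$ inside $K$, with $\delta\downarrow0$. As in \cite{II}, the function $u$ may depend on $\delta$ provided it converges uniformly. A map conformal near $\cl K$ therefore sends cut-offs to cut-offs. Let $\ev_\delta(K)$ be the event that no loop meets both this curve and $\p K$. We assume the following.

\begin{itemize}
\item[(H1)] If $g$ is conformal on $V$ and $\X$ is supported in $V$, then $P(g\X)_{gV}=P(\X)_V$.
\item[(H2)] If $K\Subset C$ and $\X$ is supported in $C\setminus\cl K$, then $P(\X\,|\,\ev_\delta(K))_C\to P(\X)_{C\setminus\cl K}$ as $\delta\to0$.
\item[(H3)] If $K\Subset C$, the \emph{relative partition function}
\[
Z(C|K):=\lim_{\delta\to0}\frac{P(\ev_\delta(K))_{\hC}}{P(\ev_\delta(K))_C}
\]
exists in $(0,\infty)$ and does not depend on the cut-off. For $C\ne\hC$ it satisfies $Z(C|K)=Z(K^*|C^*)$.
\end{itemize}

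These are inputs that \cite{II} takes from \cite{I}: conformal invariance, together with Definition 5.1 and Theorems 5.1--5.3 and 5.5 of \cite{I}. Note that $Z(\hC|K)=1$.

\subsection{Conformal derivatives}

Let $\Sigma$ be a finite list of domains and events. Let $N$ be a closed round disk centred at $w\in\C$, disjoint from the boundaries and supports in $\Sigma$. A map $\psi$ conformal on $A=\hC\setminus N$ moves these boundaries and supports, and so produces a new list $\psi\Sigma$, with $\psi\hC=\hC$.

Following \cite{II,diff}, a real function $f$ is \emph{differentiable} at $\Sigma$ if
\[
f(\psi_t\Sigma)=f(\Sigma)+t\,\nabla_hf(\Sigma)+o(t)\qquad(t\downarrow0)
\]
whenever $\psi_t=\id+th+o(t)$ locally uniformly on $A$. Here $h\mapsto\nabla_hf(\Sigma)$ is required to be real-linear and continuous on the Fr\'echet space of holomorphic vector fields on $A$. We define the complex number $\Delta_wf(\Sigma)$ by
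\begin{equation}\label{Delta}
\nabla_{av}f(\Sigma)=2\re\big(a\,\Delta_wf(\Sigma)\big)\quad(a\in\C),\qquad v(z)=\frac1{w-z}.
\end{equation}
For M\"obius invariant $f$, this is the global holomorphic derivative $\Delta_w^{\hC_w}f$ of \cite{II}. Our last hypothesis is as follows.

\begin{itemize}
\item[(H4)] Let $w\in D\Subset C$, let $\X$ be supported in $C\setminus\{w\}$, and let $N$ be as above.
\begin{itemize}
\item[(a)] The functions $P(\X)_C$ and $Z(C|D)$ of $(\X,C,D)$ are differentiable. So are $P(\X)_{C\setminus\cl K}$ and $Z(C|K)$ as functions of $(\X,C)$, for each fixed $K$ with closure in the interior of $N$.
\item[(b)] As $K$ shrinks to $w$ through ellipses centred at $w$,
\[
P(\X)_{C\setminus\cl K}\to P(\X)_C,\qquad Z(C|K)\to1,
\]
and both limits persist after applying $\nabla_h$, for each fixed $h$.
\end{itemize}
\end{itemize}

This is Assumption 5.1 of \cite{II}, together with the two undifferentiated limits to which that assumption refers. The first limit is Theorem 5.4 of \cite{I}. The second is its counterpart for $Z$, which \cite{II} obtains by observing that the same proof applies; we count both among the hypotheses. In \cite{II} the assumption is made separately on the numerator and denominator of $Z$, written as a ratio of renormalised probabilities, and the quotient rule gives the form above. It is applied there to holes whose shape and orientation vary as they shrink, and (b) is meant in the same way.

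\subsection{Quasiconformal maps}

We recall two standard facts \cite{AB}, \cite[Chapter 5]{AIM}. First, let $\mu$ be bounded and measurable, with compact support in $\C$. For small $\eta\in\C$, there is a quasiconformal homeomorphism $k_\eta$ of $\hC$ with Beltrami coefficient $\bar\p k_\eta/\p k_\eta=\eta\mu$ and with $k_\eta(\zeta)=\zeta+O(1/\zeta)$ at infinity. It is conformal off the support of $\mu$, and uniformly in $\zeta$,
\begin{equation}\label{beltrami}
k_\eta(\zeta)=\zeta+\frac\eta\pi\int\frac{\mu(x)}{\zeta-x}\,d^2x+O(\eta^2).
\end{equation}
Second, two quasiconformal maps of a domain with the same Beltrami coefficient differ by post-composition with a conformal map.

\section{Overview of results}\label{over}

The pseudo-probability $P_1(\X;w)_C$ of definition \ref{T} represents the event $\X$ with a stress-energy tensor inserted at $w$. We write $P_1(w)_C$ when $\X$ is the sure event. Assuming (H1)--(H4), as we do from now on, we shall prove
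\begin{align}
P_1(w)_C&=\Delta_w\log Z(C|D),\label{one}\\
P_1(\X;w)_C&=P_1(w)_C\,P(\X)_C+\Delta_wP(\X)_C,\label{wardid}\\
P_1(\X;w)_C&=g'(w)^2\,P_1(g\X;g(w))_{gC}+\frac c{12}\{g,w\}\,P(\X)_C.\label{transfo}
\end{align}
Here $w\in D\Subset C$, the map $g$ is conformal on $C$, and $\{g,w\}=g'''/g'-\frac32(g''/g')^2$ is its Schwarzian derivative at $w$. We also recover the expression of \cite{II} for the constant $c$.

\section{Renormalised probabilities}\label{ren}

\begin{defi}
For $K\Subset C$ and $\X$ supported in $C\setminus\cl K$, the renormalised probability is
\begin{equation}\label{pren}
\Pren(\X;K)_C:=\lim_{\delta\to0}\frac{P(\X\cap\ev_\delta(K))_C}{P(\ev_\delta(K))_{\hC}}
=\frac{P(\X)_{C\setminus\cl K}}{Z(C|K)}.
\end{equation}
\end{defi}

The second equality follows from (H2) and (H3). The renormalised probability of \cite{II} has the same numerator and a different denominator, independent of $\X$ and $C$. On the ellipses that define the stress-energy tensor, it is normalised to equal $1$ for the sure event on $\hC$. It therefore coincides with (\ref{pren}) on those ellipses, and we are studying the same tensor.

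The function $Z$ is not conformally invariant, but certain ratios are.

\begin{lemma}\label{ratio}
\emph{(a)} For $D\Subset C'\Subset C$, the ratio $Z(C'|D)/Z(C|D)$ is invariant under maps conformal on $C$.

\emph{(b)} For $K\Subset D\Subset C$, the ratio $Z(C|D)/Z(C|K)$ is invariant under homeomorphisms of $\hC$ that are conformal on $K^*$.
\end{lemma}

\begin{proof}
The first ratio is $\lim_{\delta\to0}P(\ev_\delta(D))_C/P(\ev_\delta(D))_{C'}$. It is invariant by (H1), since the limit does not depend on the cut-off. The second ratio is $1$ if $C=\hC$. Otherwise it equals $Z(D^*|C^*)/Z(K^*|C^*)$ by (H3), and (a) applies to $C^*\Subset D^*\Subset K^*$.
\end{proof}

\section{The conformal Ward identities}\label{sward}

\subsection{Definition of the stress-energy tensor}

Let $B_r$ be the open disk of radius $r$ about $w\in\C$. For $|\eta|<r^2$, put
\begin{equation}\label{J}
J_\eta(z)=\begin{cases}
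z+\eta/(w-z),&|z-w|\ge r,\\[1mm]
z-\eta\,\cl{(z-w)}/r^2,&|z-w|\le r.
\end{cases}
\end{equation}
This is a quasiconformal homeomorphism of $\hC$. Outside $\cl{B_r}$ it is the conformal Joukowsky map $\id+\eta v$. On $B_r$ it is real-affine, with Beltrami coefficient $-\eta/r^2$, so that $E_\eta:=J_\eta(B_r)$ is an ellipse centred at $w$. For a fixed $b>1$, the ellipse $E(w,\ep,\theta)$ of \cite{II} is $E_\eta$ with
\begin{equation}\label{param}
r=b\ep/4,\qquad \eta=\ep^2e^{2i\theta}/16.
\end{equation}

\begin{defi}[\cite{II}]\label{T}
For $w\in C\setminus\{\infty\}$ and $\X$ supported in $C\setminus\{w\}$,
\[
P_1(\X;w)_C:=-\lim_{\ep\to0}\frac8{\pi\ep^2}\int_0^{2\pi}d\theta\,e^{-2i\theta}\,\Pren(\X;E(w,\ep,\theta))_C.
\]
\end{defi}

\subsection{Ward identities and one-point function}

\begin{theorem}\label{ward}
The limit in definition \ref{T} exists, and for every $D$ with $w\in D\Subset C$,
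\begin{equation}\label{master}
Z(C|D)\,P_1(\X;w)_C=\Delta_w\big[Z(C|D)\,P(\X)_C\big].
\end{equation}
Consequently (\ref{one}) and (\ref{wardid}) hold, the right-hand side of (\ref{one}) is independent of $D$, and $P_1(\X;w)_{\hC}=\Delta_wP(\X)_{\hC}$.
\end{theorem}

\begin{proof}
Let $\Sigma=(\X,C,D)$ and fix $N$ as in section \ref{prel}. For $K$ in the interior of $N$, put
\[
U(\Sigma)=Z(C|D)\,P(\X)_C,\qquad
U_K(\Sigma)=Z(C|D)\,\Pren(\X;K)_C=P(\X)_{C\setminus\cl K}\,\frac{Z(C|D)}{Z(C|K)}.
\]
By (H1) and lemma \ref{ratio}(b), $U_{\psi K}(\psi\Sigma)=U_K(\Sigma)$ for every homeomorphism $\psi$ conformal on $K^*$. By (H4) and the product rule, $\nabla_hU_K(\Sigma)\to\nabla_hU(\Sigma)$ as an ellipse $K$ shrinks to $w$. By the uniform boundedness principle, this remains true if, on the left, $h$ is replaced by vector fields converging to $h$.

Take $r,\eta$ as in (\ref{param}). We deform the disk into the ellipse by setting $u(s)=U_{E_{s\eta}}(\Sigma)$ for $0\le s\le1$. The map $\psi_t=J_{s\eta}\circ J_{(s+t)\eta}^{-1}$ sends $E_{(s+t)\eta}$ to $E_{s\eta}$ and is conformal outside the former. Hence $u(s+t)=U_{E_{s\eta}}(\psi_t\Sigma)$. On $\hC\setminus N$ we have
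\[
\psi_t=\id-t\eta\,h_s+O(t^2),\qquad h_s=v\circ J_{s\eta}^{-1},
\]
for $t$ of either sign. So $u$ is differentiable, and the mean value theorem gives an $s\in(0,1)$ with
\[
u(1)-u(0)=-\nabla_{\eta h_s}U_{E_{s\eta}}(\Sigma).
\]
As $\ep\to0$, the ellipse $E_{s\eta}$ shrinks to $w$ and $h_s\to v$ on $\hC\setminus N$, both uniformly in $s$ and $\theta$. By the first paragraph and (\ref{Delta}),
\[
U_{E(w,\ep,\theta)}(\Sigma)=U_{B_r}(\Sigma)-\frac{\ep^2}{16}\Big(e^{2i\theta}\Delta_wU(\Sigma)+e^{-2i\theta}\,\cl{\Delta_wU(\Sigma)}\Big)+o(\ep^2)
\]
uniformly in $\theta$. The left-hand side is continuous in $\theta$, by the same deformation argument, and $U_{B_r}(\Sigma)$ does not depend on $\theta$. Integrating against $-8e^{-2i\theta}/(\pi\ep^2)$ and letting $\ep\to0$ gives (\ref{master}).

Taking the sure event gives (\ref{one}), whose left-hand side does not involve $D$. The product rule then gives (\ref{wardid}). On the sphere, $Z(\hC|D)=1$.
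\end{proof}

\section{Transformation under conformal maps}\label{strans}

By theorem \ref{ward}, it remains only to see how $\Delta_w$ transforms. The two lemmas of this section make no reference to CLE.

\subsection{Covariance of the conformal derivative}

\begin{lemma}\label{cov}
Consider lists $\Sigma$ made of a domain $C$, subdomains of $C$ and events supported in $C$. Let $f$ be a differentiable function of such lists, invariant under maps conformal on $C$. Let $w\in C$ lie off the boundaries and supports in $\Sigma$, and let $g$ be conformal on $C$, with $w,g(w)\ne\infty$. Then
\[
\Delta_wf(\Sigma)=g'(w)^2\,\Delta_{g(w)}f(g\Sigma).
\]
\end{lemma}

\begin{proof}
Choose disks $N$ about $w$ and $N'$ about $g(w)$ for the lists $\Sigma$ and $g\Sigma$. Fix $r$ so small that $\cl{B_r}$ and $g(\cl{B_r})$ lie in their respective interiors. Let $k_\eta$ be as in (\ref{beltrami}), with
\[
\mu(g(z))=-\frac1{r^2}\,\frac{g'(z)}{\cl{g'(z)}}\quad(z\in B_r),\qquad \mu=0\ \text{ off }g(B_r).
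\]
On $C$, the maps $k_\eta\circ g$ and $J_\eta$ have the same Beltrami coefficient, namely $-\eta/r^2$ on $B_r$ and $0$ elsewhere. Hence $k_\eta\circ g\circ J_\eta^{-1}$ is conformal on $J_\eta C$, and invariance gives
\begin{equation}\label{exact}
f(J_\eta\Sigma)=f(k_\eta\,g\Sigma).
\end{equation}
For $\zeta\notin N'$, substitute $x=g(z)$ in (\ref{beltrami}) and use the mean value property of holomorphic functions:
\[
k_\eta(\zeta)=\zeta+\frac{\eta}{\pi r^2}\int_{B_r}\frac{g'(z)^2}{g(z)-\zeta}\,d^2z+O(\eta^2)
=\zeta+\frac{\eta\,g'(w)^2}{g(w)-\zeta}+O(\eta^2).
\]
Now put $\eta=ta$ in (\ref{exact}) and differentiate at $t=0$. By (\ref{Delta}), $\re\big(a\Delta_wf(\Sigma)\big)=\re\big(a\,g'(w)^2\Delta_{g(w)}f(g\Sigma)\big)$ for every $a\in\C$.
\end{proof}

\subsection{Uniqueness of the Schwarzian cocycle}

\begin{lemma}\label{rigid}
Let a complex number $\beta(g,w)$ be given for every germ $g$ of a conformal map at a point $w$, with $w,g(w)\in\C$. Suppose that $\beta$ vanishes on M\"obius maps and that
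\begin{equation}\label{cocycle}
\beta(g\circ h,w)=\beta(h,w)+h'(w)^2\,\beta(g,h(w)).
\end{equation}
Then $\beta(g,w)=\frac c{12}\{g,w\}$ for a constant $c$.
\end{lemma}

\begin{proof}
Both $\beta$ and the Schwarzian are unchanged on composing with a translation on the right and a M\"obius map on the left. So we may assume that $w=0$ and $g(z)=z+az^3+O(z^4)$, in which case $\{g,0\}=6a$. Write $\beta(g)=\beta(g,0)$ and $g_\lambda(z)=g(\lambda z)/\lambda$. On germs of the form $z+O(z^2)$, equation (\ref{cocycle}) gives
\begin{equation}\label{hom}
\beta(g\circ h)=\beta(g)+\beta(h),\qquad\beta(g_\lambda)=\lambda^2\beta(g)\quad(\lambda\in\C\setminus\{0\}).
\end{equation}

Suppose first that $a=0$. We show that $\beta(g)=0$. After replacing $g$ by a small rescaling, we may assume that $g$ is holomorphic with $|g(z)-z|\le0.01|z|^4$ for $|z|<2$. Set $\lambda=1/\sqrt2$. It suffices to find a germ $\psi=z+O(z^2)$ with
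\begin{equation}\label{doubling}
\psi=g\circ\psi_\lambda\circ\psi_\lambda,
\end{equation}
for then (\ref{hom}) gives $\beta(\psi)=\beta(g)+2\lambda^2\beta(\psi)=\beta(g)+\beta(\psi)$.

Let $\mathcal K$ be the set of holomorphic functions on the unit disk $\uD$ with $|\psi(z)-z|\le0.1|z|^4$. It is convex, and compact by Montel's theorem. For $\psi\in\mathcal K$ we have $|\psi_\lambda(z)-z|\le0.1\lambda^3|z|^4\le0.036|z|^4$ on $|z|<\sqrt2$. On $\uD$ it follows that
\begin{align*}
|\psi_\lambda\circ\psi_\lambda(z)-z|&\le0.036\,(1+1.036^4)\,|z|^4\le0.08|z|^4,\\
|g\circ\psi_\lambda\circ\psi_\lambda(z)-z|&\le(0.08+0.01\cdot1.08^4)\,|z|^4\le0.1|z|^4.
\end{align*}
The right-hand side of (\ref{doubling}) is thus a continuous map of $\mathcal K$ into itself. It has a fixed point by the Schauder--Tychonoff theorem.

If $a\ne0$, let $p(z)=z+z^3$ and choose $\nu$ with $\nu^2=a$. Then $g\circ p_\nu^{-1}=z+O(z^4)$, so $\beta(g)=\beta(p_\nu)=a\beta(p)$ by the first case and (\ref{hom}). The lemma holds with $c=2\beta(p)$.
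\end{proof}

\subsection{The transformation law and the central charge}

\begin{theorem}\label{main}
There is a constant $c$ such that (\ref{transfo}) holds for every conformal map $g:C\to gC$, every $w\in C$ with $w,g(w)\ne\infty$, and every $\X$ supported in $C\setminus\{w\}$. For $E=E(0,1,0)$ and any bounded $D\Supset E$,
\begin{equation}\label{central}
c=32\lim_{z\to\infty}z^4\,\Delta_z\log Z(E^*|D^*)^{-1}.
\end{equation}
\end{theorem}

The right-hand side of (\ref{central}) is the quantity denoted $\Gamma\log Z(E^*|D^*)^{-1}$ in \cite{II}.

\begin{proof}
Put
\[
\beta_C(g,w)=P_1(w)_C-g'(w)^2\,P_1(g(w))_{gC}.
\]
By (H1), lemma \ref{cov} applies to $f=P(\X)_C$. Together with (\ref{wardid}), it gives
\[
P_1(\X;w)_C-g'(w)^2\,P_1(g\X;g(w))_{gC}=\beta_C(g,w)\,P(\X)_C.
\]
Next let $w\in D\Subset C'\Subset C$. By lemma \ref{ratio}(a), lemma \ref{cov} also applies to $f=\log[Z(C'|D)/Z(C|D)]$. By (\ref{one}) we have $\Delta_wf=P_1(w)_{C'}-P_1(w)_C$, so the lemma says that $\beta_{C'}(g,w)=\beta_C(g,w)$. Any two choices of $C$ contain a common small disk $C'$ about $w$. Hence $\beta_C(g,w)=\beta(g,w)$ depends only on the germ of $g$ at $w$.

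The identity (\ref{cocycle}) is immediate from the definition of $\beta_C$. For a M\"obius map we may take $C=\hC$, where the one-point function is zero, so $\beta$ vanishes. Lemma \ref{rigid} now gives (\ref{transfo}).

It remains to identify $c$. The rotation $g(z)=iz$ gives $P_1(0)_\uD=-P_1(0)_\uD$. By M\"obius covariance, the one-point function therefore vanishes at all points of all round disks of $\hC$. So (\ref{one}) and (\ref{transfo}) give
\begin{equation}\label{schw}
\Delta_w\log Z(C|D)=P_1(w)_C=\frac c{12}\{s,w\}
\end{equation}
for any conformal map $s$ of $C$ onto a round disk of $\hC$, with $s(w)\neq\infty$. For $C=E^*$, take $s$ to be the inverse of $z\mapsto z-1/(16z)$. Then $s(z)=z+1/(16z)+O(z^{-3})$, so that $\{s,z\}=-\frac38z^{-4}+O(z^{-6})$. Hence $\Delta_z\log Z(E^*|D^*)=-\frac c{32}z^{-4}+O(z^{-6})$, which is (\ref{central}).
\end{proof}

\section{Discussion}\label{disc}

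Neither (\ref{one}) nor (\ref{wardid}) involves the parameter $b$. So the tensor, and by (\ref{schw}) its central charge, do not depend on the eccentricity of the ellipse. This is Corollary 7.1 of \cite{II}.

The ellipse serves only to realise $\Delta_w$ as a limit of observables of the loops. Once that is done, the transformation law needs only conformal invariance, lemma \ref{ratio}(a) and first derivatives at fixed configurations. In particular, no regularity of the one-point function in the domain is required. It is replaced by a comparison of scaling weights in (\ref{doubling}): the anomaly scales as $\lambda^2$, while a germ $z+O(z^4)$ approaches the identity as $\lambda^3$, and $2\lambda^3<2\lambda^2=1$.

Two questions left open in \cite{II} are not addressed here. One is the verification of (H1)--(H4) for CLE$_\kappa$; nested CLE on the sphere, and its M\"obius invariance, were established by Kemppainen and Werner \cite{KW}. The other is the expected value $c=(6-\kappa)(3\kappa-8)/(2\kappa)$.

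\end{document}
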